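\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}\renewcommand{\d}{\partial}
\newcommand{\DR}{\mathrm{DR}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mb}{\overline{\mathcal M}}\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\sR}{\mathsf R}\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}\newcommand{\sS}{\mathsf S}
\newcommand{\cS}{\mathcal S}\newcommand{\cY}{\mathcal Y}\newcommand{\cU}{\mathcal U}
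\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}

\title{Moduli spaces of residueless $k$-differentials, their spin refinement,\\ and an extension of the KP and BKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Klompenhouwer and Velstra identified a reduction of the DR hierarchy of spin-weighted residueless abelian differentials with the BKP hierarchy, and proposed looking for an analogue for $k$-differentials. We prove one for every $k$, with spin weights when $k$ is odd and also without them. The strata of $k$-differentials, with vanishing residues at any chosen set of poles, are values of a homogeneous partial CohFT of compact type. We identify its whole DR hierarchy, with no restriction on the number of zeros or on the descendant level, with a Lax system for pseudo-differential operators of fractional order. The system couples operators with dispersion parameters $\hbar$ and $k\hbar$. The Miura transformation and all Hamiltonian densities are explicit traces. The theorem of Klompenhouwer and Velstra is a special case.
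\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
\subsection*{Overview}

A $k$-differential on a smooth curve $C$ is a meromorphic section of $\omega_C^{\otimes k}$. We write its order at a point as $k(m-1)$ and call $m\in\frac1k\Z$ the \emph{angle} of the point. Prescribing the angles defines a stratum in $\mathcal M_{g,n}$, whose local structure was determined in \cite{Sch18,BCGGM19}. The classes of the closures of the strata are tied to twisted double ramification (DR) cycles by a star graph formula \cite{FP18,Sch18,HS21,BHPSS23}. If $k$ is odd and all orders are even, the differential determines a spin structure. The star graph formula weighted by its parity was conjectured in \cite{CSS21} and proved in \cite{HPS25}.

For $k=1$, Buryak, Rossi and Zvonkine \cite{BRZ24} showed that the residueless strata form a partial cohomological field theory (CohFT), and that the part of its DR hierarchy coming from differentials with two zeros is the KP hierarchy. Klompenhouwer and Velstra \cite[Theorem 5.1]{KV25} proved that the spin-weighted strata give the BKP hierarchy in the same way. Recently Rossi \cite{Ros26} obtained the 2D Toda hierarchy by a similar reduction from the relative projective line. These three theorems concern primary flows on an invariant subspace. The case of $k$-differentials is listed in \cite{KV25} as an open direction.

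In this paper we treat all $k$ and make no reduction. The first difficulty is that, for $k\ge2$, the residueless strata alone do not satisfy the gluing axiom (Remark \ref{rem:naive}). We find a larger phase space on which they are part of a partial CohFT $\Omega$ (Propositions \ref{prop:geom} and \ref{prop:cohft}). Our main result, Theorem \ref{thm:main}, puts every flow of the DR hierarchy of $\Omega$ in Lax form. Its central formula is a difference of two traces,
\[
\Tr e^{\,bx+m\cY}-\Tr e^{\,bx+mY},
\]
where $\cY$ is a perturbation of $\log(k\hbar\d_x)$ and $Y$ is a perturbation of $\log(\hbar\d_x)$. The first term accounts for all $k$-differentials, and the second removes the $k$-th powers of residueless abelian differentials. The same formula computes the integrals of $\lambda_g\DR_g$ times any monomial in $\psi$-classes over the strata (Theorem \ref{thm:desc}). The KP and BKP theorems are recovered from the equation for $Y$ (Corollary \ref{cor:KV}).

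We do not use those two theorems, nor a reconstruction of the hierarchy from its first flow. We compare the geometric and the operator generating series directly, using that their tangent spaces are modules over a polynomial ring in two variables. Only integrals of genus $0$ and $1$ enter as initial values.

Several ingredients come from elsewhere. Proposition \ref{prop:star} extends the compact type part of the formulas of \cite{HS21,HPS25} to residue conditions; for $k=1$ such conditions were handled by Sauvaget \cite{Sau19}. The $J$-function and its Lagrangian tangent spaces are Givental's \cite{Giv04}, and our parametrization is modelled on the big $I$-functions of \cite{CK16}. The role of the Moyal product for two untwisted DR cycles was discovered by Buryak and Rossi \cite{BR21}. For logarithms of pseudo-differential operators see \cite{KZ95}.

\subsection*{Organization of the paper}

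Section \ref{sec:geom} constructs the partial CohFT. Section \ref{sec:dr} expresses its generating series through those of the twisted DR cycle and of the residueless abelian strata. These two series are computed in Sections \ref{sec:comp} and \ref{sec:kp}. Section \ref{sec:main} contains the main theorem, its proof and some examples.

\subsection*{Further developments}

We prove the partial CohFT axioms over curves of compact type only. This is all that the DR hierarchy sees (compare \cite{BRR26}). A study of the corresponding Dubrovin--Zhang hierarchy would require an extension of $\Omega$ to all stable curves, which we do not construct.

\subsection*{Notation and conventions}
\begin{itemize}
\item We treat two cases together. In the \emph{plain case}, $k\ge1$, $\Lambda=\frac1k\Z$ and $\hbar=\e$. In the \emph{spin case}, $k$ is odd, $\Lambda=\{m: km\text{ is an odd integer}\}$ and $\hbar=\e/\sqrt2$. We put $\Lambda_0=(\Lambda\cap\Z)\setminus\{0\}$.
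\item Classes are taken in the image of $H^*(\Mb_{g,n})$ in $H^*(\Mct_{g,n})$, and degrees are complex degrees. Integrals of such classes against $\lambda_g$ are well defined.
\item Maps between spaces of fields are formal at the origin. That is, they are sequences of multilinear maps, finite at each order in $\e$. Such a map is invertible if its linear part is invertible modulo $\e$.
\item We write $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ for the nonnegative and the negative powers of $z$.
\end{itemize}

\section{Residueless $k$-differentials and spin refinement}\label{sec:geom}
\subsection{The strata}

Let $m\in\Lambda^n$ with $\sum m_i=2g-2+n$, and let $P$ be a set of indices $i$ with $m_i\in\Z_{<0}$. Let $\mathcal H^k_g(m;P)\subset\mathcal M_{g,n}$ be the locus of curves with a $k$-differential of angles $m_i$ whose local $k$-th root has zero residue at $x_i$ for all $i\in P$. In the spin case we give a component the weight $(-1)^{h^0(L)}$, where
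\[
L=\omega_C^{(1-k)/2}\Bigl(\sum\tfrac12k(m_i-1)x_i\Bigr).
\]
In the plain case all weights are $1$. Let $\sN^k(m;P)$ be the weighted class of the closure of $\mathcal H_g^k(m;P)$. The $k$-th powers of abelian differentials contribute $\sN^1(m;P)$ to it. Classes with superscript $1$ are understood to be zero if some angle is not an integer.

A point of $\mathcal H^k_g(m;P)$ is \emph{exceptional} if the differential is a $k$-th power and $P$ contains every $i$ with $m_i\le0$. The exceptional points form the residueless abelian stratum with orders $m_i-1$. We write $\sR(m)$ for the weighted class of its closure.

\begin{theorem}[{\cite[Proposition 1.8]{BRZ24}, \cite[Proposition 1.7]{KV25}}]\label{thm:R}
The classes $\sR(m)$, $m_i\in\Lambda_0$, form a partial CohFT with metric $\delta_{m+m',0}$ and unit of angle $1$. The degree of $\sR(m)$ is $g-1+\#\{i:m_i<0\}$.
\end{theorem}

\begin{lemma}\label{lem:smooth}
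With the scheme structure given by its defining equations, $\mathcal H^k_g(m;P)$ is smooth. Its codimension is $g+|P|-1$ at exceptional points and $g+|P|$ elsewhere. Suppose that the residue at a pole $x_j$ with $m_j\in\Z_{<0}$ and $j\notin P$ vanishes on a component. Then the component consists of $k$-th powers, and $j$ is the only index outside $P$ with $m_j\le0$.
\end{lemma}
\begin{proof}
For $P=\emptyset$, smoothness and the codimension are proved in \cite{Sch18} and \cite[Theorem 2.1]{BCGGM19}. By \cite[Corollary 2.3]{BCGGM19}, the periods in an eigenspace of the homology of the canonical cover are local coordinates on the unprojectivized stratum. The residues at the poles of integer angle are among these periods. The only relation among small loops on a connected curve is invariant under deck transformations. So the residues are independent, except for the residue theorem when the differential is a $k$-th power.
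\end{proof}

\subsection{A star graph formula with residue conditions}

On a stable tree, the angles extend uniquely to the half-edges so that they are opposite on each edge and sum to $2g(v)-2+n(v)$ at each vertex $v$. They remain in $\Lambda$. Accordingly, $\omega_{\log}^k(-\sum km_ix_i)$ has a twist $\mathcal N$ of multidegree zero on the universal curve over $\Mct_{g,n}$. Let $Z^k(m)$ be the zero scheme of the resulting section of the universal Jacobian. The pullback of the class of the zero section is $k^{2g}\Theta_g(m)$, where \cite{Hai13,BHPSS23}
\[
\Theta_g(m)=\frac1{2^gg!}\Bigl(\sum_i m_i^2\psi_i-\kappa_1-\sum_\delta m_\delta^2\,\delta\Bigr)^g.
\]
Here $\delta$ runs over the boundary divisors and $\pm m_\delta$ are the angles at the node. The Jacobian of a curve of compact type is a product, so the classes $\Theta_g(m)$, $m_i\in\Q$, form a partial CohFT of compact type. Its metric is $\delta_{m+m',0}$ and its unit has angle $1$.

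We will use the relation (compare \cite[Theorem 4]{BSSZ15} and \cite{CSS21})
\begin{equation}\label{eq:psi}
(m_1\psi_1-m_2\psi_2)\,\Theta_g(m)=\sum_\delta m_\delta\,\delta\cdot\Theta_g(m),
\end{equation}
where $\delta$ separates the points $1$ and $2$, and $m_\delta$ is the angle of the node on the side of $2$. It holds because $x_1^*\mathcal N$ and $x_2^*\mathcal N$ are isomorphic over $Z^k(m)$. The same relation holds for the untwisted cycle $\DR_g(b)$, with the weights $b$ in place of the angles.

The weighted class of $Z^k(m)$ is
\[
\sD^k(m)=(k\hbar/\e)^{2g}\,\Theta_g(m).
\]
Only the spin case needs an argument. Square roots of $\mathcal N$ form an \'etale cover of $\Mct_{g,n}$. They correspond to choices of a theta characteristic on each component, and the total parity is locally constant \cite{Cor89}. The signed degree of the cover is $2^g$. The scheme $Z^k(m)$ is the zero scheme of the tautological square root, whose class is $4^{-g}k^{2g}\Theta_g(m)$. This gives the factor $2^{-g}=(\hbar/\e)^{2g}$.

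A \emph{star} is a stable tree with a central vertex, to which all other vertices, the \emph{tails}, are attached. On each tail we require that all angles be integers, that the node have a positive angle $n_j$, and that every leg of angle $\le0$ belong to $P$. The tree with one vertex is a star.

\begin{proposition}\label{prop:star}
Suppose that some $m_i$ is not an integer, or that $m_i\le0$ for some $i\notin P$. Then
\begin{equation}\label{eq:star}
\sD^k(m)\prod_{i\in P}(-m_i\psi_i)=\sum_{\text{stars }\Gamma}\frac{\prod_jn_j}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigl(\sN^k(\text{centre})\otimes\bigotimes_j\sR(\text{tail }j)\Bigr),
\end{equation}
where no residue condition is imposed at the nodes. For arbitrary $m$ and $P$, the formula holds with $\sD^k-\sD^1$ and $\sN^k-\sN^1$ in place of $\sD^k$ and $\sN^k$.
\end{proposition}
\begin{proof}
Over $Z^k(m)$, a trivializing section of $\mathcal N$ gives a $k$-differential near each marked point. For $i\in P$, divide the residue of its $k$-th root by the leading coefficient. The result is a section $\rho_i$ of $\mathbb L_i^{\otimes(-m_i)}$, where $\mathbb L_i$ is the cotangent line bundle. Let $Z\subset Z^k(m)$ be the common zero scheme of the $\rho_i$. For the second statement, remove from $Z$ the part lying in $Z^1(m)$. This part is open and closed, since the $k$-torsion of the Jacobian is \'etale. Locally $Z$ is cut out by $g+|P|$ equations.

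\emph{Components.} Over the open stratum of a tree, $Z$ is a product of schemes as in Lemma \ref{lem:smooth}. Its codimension in $\Mct_{g,n}$ is therefore
\[
g+|P|+\#\{\text{edges}\}-\#\{\text{exceptional vertices}\}.
\]
Nodes have positive angle on an exceptional vertex, so no two such vertices are adjacent. Our hypotheses exclude a tree consisting of one exceptional vertex. Hence the codimension is at least $g+|P|$, with equality exactly for stars with exceptional tails. Thus $Z$ has the expected codimension, and its weighted cycle represents the left side of \eqref{eq:star}. Weights are multiplicative over the vertices. In the second statement the centre is not a $k$-th power. It remains to find the multiplicities.

\emph{Multiplicities.} Let $y$ be a general point of a component with $r$ tails, and let $\zeta_1,\dots,\zeta_r$ be smoothing parameters of the nodes. For each vertex choose a subspace $A_v\subset H^1(C_v,\C)$ mapping isomorphically to $H^1(C_v,\mathcal O)$. Near $y$, the bundle $\mathcal N$ is flat with holonomy $\exp(k\sum_v\alpha_v)$, for holomorphic functions $\alpha_v$ with values in $A_v$ that vanish at $y$. The equations of $Z$ are $\alpha_v=0$ and $\rho_i=0$.

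On the part of a nearby curve coming from the tail $j$, the $k$-th root of a flat section is a one-form $\omega_j$ with multiplicative monodromy $\chi=\exp\alpha_j$. Let $\phi_j$ be its integral around the neck. Cut this part of the curve along a symplectic basis $a_l,b_l$. Stokes' theorem gives, up to orientation signs,
\[
\phi_j=\sum_l\Bigl((1-\chi(b_l))\int_{a_l}\omega_j-(1-\chi(a_l))\int_{b_l}\omega_j\Bigr)+2\pi i\sum\res\omega_j.
\]
So $\phi_j$ is a combination of the equations belonging to this tail, and one of the coefficients is a unit. If the tail has a pole, this is the coefficient of $\rho_i$. Otherwise the coefficients at $y$ form the functional $\alpha\mapsto\alpha\cup[\omega_j]$, which is nonzero on $A_j$ by Serre duality. We may therefore replace one equation of each tail by $\phi_j$.

Crossing the neck multiplies the one-form by $\zeta_j^{n_j}$. Thus $\phi_j/\zeta_j^{n_j}$ is holomorphic, and its value at $y$ is a nonzero multiple of the residue at the node of the $k$-th root of the central differential. This residue is nonzero by Lemma \ref{lem:smooth}. On $\{\zeta=0\}$, the other $g+|P|-r$ equations cut out a smooth scheme of that same codimension. Together with the $\zeta_j$, they are therefore part of a coordinate system. The multiplicity is $\prod n_j$.
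\end{proof}

\subsection{The strata as a partial cohomological field theory}

Consider the vector space with basis
\[
e_m\quad(m\in\Lambda),\qquad f_m,\ f'_m\quad(m\in\Lambda_0),
\]
and the symmetric form whose nonzero entries are $\eta(e_m,e_{-m})=\eta(f_m,f'_{-m})=1$. Given a list of vectors of types $e$ and $f$, let $P$ be the set of points of type $f$ with negative angle. Define
\begin{equation}\label{eq:S}
\sS^k=\sum_\Gamma\frac{\prod_j(-n_j)}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Bigl(\sD^k(\text{centre})\prod_{i\in P\cap\text{centre}}(-m_i\psi_i)\otimes\bigotimes_j\sR(\text{tail }j)\Bigr),
\end{equation}
where the sum is over the stars with all points of type $e$ on the centre.

\begin{definition}
For a list of basis vectors whose angles sum to $2g-2+n$, put
\[
\Omega_{g,n}=\begin{cases}
\sS^k&\text{if there is no $f'$ and at least two $e$'s},\\
\sS^k-\sS^1&\text{if there is no $f'$ and at most one $e$},\\
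\sR(m)&\text{if there is exactly one $f'$ and no $e$}.
\end{cases}
\]
On all other lists $\Omega_{g,n}$ is zero.
\end{definition}

\begin{proposition}\label{prop:geom}
Suppose that no point of type $e$ has a positive integer angle. Then $\sS^k-\sS^1=\sN^k(m;P)-\sN^1(m;P)$. If there is a point of type $e$, then also $\sS^k=\sN^k(m;P)$.
\end{proposition}
\begin{proof}
Apply the appropriate statement of Proposition \ref{prop:star} to the centre in \eqref{eq:S}. The new tails can carry neither a node of the old star nor a point of type $e$. Each star is then obtained with the factor $\prod_j(n_j-n_j)$, so only the trivial star survives.
\end{proof}

Thus every stratum is seen by $\Omega$. One labels the residueless poles and the points of positive integer angle by $f$, and all other points by $e$. If there is at most one $e$, this gives the components that are not $k$-th powers. The remaining components are residueless abelian strata, and are obtained with one $f'$. The even and odd parts are half the sum and half the difference of the plain and spin classes.

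\begin{proposition}\label{prop:cohft}
The classes $\Omega_{g,n}$ form a homogeneous partial CohFT of compact type with metric $\eta$ and unit $f_1$. That is, they are symmetric, they pull back to separating boundary divisors by contraction with $\eta^{-1}$, and they satisfy the unit axioms. The degree of $\Omega_{g,n}$ is $g$, plus the number of $f_m$ with $m<0$, minus the number of $f'_m$ with $m>0$.
\end{proposition}
\begin{proof}
Symmetry and the degree are clear. For lists containing an $f'$, the axioms follow at once from Theorem \ref{thm:R}. Consider a list without $f'$.

\emph{Gluing.} Let $\xi$ be a gluing map with sides $i=1,2$. Write $\sS_i^e$ and $\sS_i^f$ for the class $\sS^k$ of side $i$ with the node labelled $e$ or $f$. Let $\sR_i$ be the class $\sR$ of side $i$ if all its legs have type $f$ and its node has angle $m\ne0$. Put $\sR_i=0$ otherwise. Let $\widetilde\sR_i$ be $\sR_i$ if $m\le0$, and $-m\psi\sR_i$ if $m>0$, with $\psi$ taken at the node. We claim that
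\begin{equation}\label{eq:glue}
\xi^*\sS^k=\sS_1^e\otimes\sS_2^e+\bigl(\sS_1^f\otimes\sR_2-\sS_1^e\otimes\widetilde\sR_2\bigr)+\bigl(\sR_1\otimes\sS_2^f-\widetilde\sR_1\otimes\sS_2^e\bigr).
\end{equation}
The first term collects the cases in which the node splits the centre. Suppose instead that the centre lies on side $1$, and let $m$ be the angle of the node on side $2$. If $m<0$, the node splits a tail, and we get $(\sS_1^f-\sS_1^e)\otimes\sR_2$. If $m>0$, splitting a tail gives $(\sS_1^f-m\psi'\sS_1^e)\otimes\sR_2$. The node may then also be an edge of the star, which gives the excess term $m(\psi'+\psi'')\sS_1^e\otimes\sR_2$. Here $\psi',\psi''$ are the classes at the two branches. In both cases the total is the first bracket. The second bracket is symmetric, and \eqref{eq:glue} follows.

Next we show that
\begin{equation}\label{eq:S1}
\sS^1(e_m,f,\dots,f)=\begin{cases}\sR,&m<0,\\0,&m=0,\\-m\psi_1\sR,&m>0.\end{cases}
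\end{equation}
(For holomorphic differentials, a form of the last case appears in \cite[Section 1.2]{HPS25}.) For $m\le0$, use Proposition \ref{prop:geom} and the residue theorem. For $m>0$, apply \eqref{eq:glue} to $\sS^1(e_{-1},f_{m+2},f,\dots,f)=\sR$, where side $1$ is rational and carries the first two points. The left side vanishes, since $\sR(-1,m+2,-m)$ has degree $1$ on $\Mb_{0,3}$. On the right, $\sS_1^e=1$ and $\sS_1^f=\sR_1=0$. Hence $\sS_2^e=\widetilde\sR_2$, as claimed.

By \eqref{eq:S1}, the value of $\Omega$ on side $i$ with the node labelled $e$ is always $\sS_i^e-\widetilde\sR_i$. We can rewrite \eqref{eq:glue} as
\[
\xi^*\sS^k=(\sS_1^e-\widetilde\sR_1)\otimes(\sS_2^e-\widetilde\sR_2)+\sS_1^f\otimes\sR_2+\sR_1\otimes\sS_2^f-\widetilde\sR_1\otimes\widetilde\sR_2.
\]
If there are at least two $e$'s, this is the gluing axiom. Otherwise subtract the same formula for $k=1$, in which the first product vanishes.

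\emph{Unit.} The identity $\Omega_{0,3}(\cdot,\cdot,f_1)=\eta$ is immediate. Add a last point $f_1$ to the list, and let $\pi$ forget it. The stars that stay stable without this point give $\pi^*\sS^k$, except that $\psi_i$ appears in place of $\pi^*\psi_i$. The difference is supplied by the stars with a rational tail carrying just the last point and a point of $P$. Every other star has a rational centre carrying the last point, one other leg and one node. Such stars occur only if there is at most one $e$, and they contribute equally to $\sS^k$ and $\sS^1$.
\end{proof}

\begin{remark}\label{rem:naive}
For $k\ge2$ the phase space has to be enlarged. The stratum of angles $(\frac1k,2-\frac1k,\frac1k,-\frac1k)$ is all of $\mathcal M_{0,4}$. When the first two points bubble off, their component carries the $k$-th power of $(1-1/z)^{1-1/k}dz$, which has a nonzero residue at the node $z=\infty$. So the product of the residueless classes of the two sides is $0$, whereas the restricted class is $1$.
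\end{remark}

\section{The associated DR hierarchy}\label{sec:dr}
\subsection{The DR hierarchy construction}

Let $c$ be one of the partial CohFTs $\Theta$, $\sR$, $\Omega$. For a basis vector $a$, let $a^\vee$ be the dual basis vector. An \emph{input} is a family $t_b(\psi)=\sum_{a,d}t^a_{b,d}\,\psi^da$ indexed by $b\in\Z$. It is \emph{primary} if it does not depend on $\psi$. Put
\begin{align*}
F(t)&=\sum_{g,n}\frac{\e^{2g}}{n!}\sum_{b_1+\dots+b_n=0}\int_{\Mb_{g,n}}\lambda_g\,\DR_g(b_1,\dots,b_n)\,c_{g,n}\bigl(t_{b_1}(\psi_1),\dots,t_{b_n}(\psi_n)\bigr),\\
J^a_b(z)&=z\,\delta_{b,0}\,\eta(a,\text{unit})+\eta\bigl(a,t_{-b}(-z)\bigr)+\sum_{d\ge0}z^{-d-1}\frac{\d F}{\d t^a_{b,d}}.
\end{align*}
On primary inputs we use the fields $t^a(x)=\sum_bt^a_{b,0}e^{bx}$. All our expressions are polynomial in the weights $b$, so they are differential polynomials in the fields. The Hamiltonian densities and the flows of the DR hierarchy \cite{Bur15,BDGR18,BR21} are
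\[
g_{a,d}=\sum_be^{-bx}\frac{\d F}{\d t^a_{b,d}},\qquad \d_{a,d}\,t^{a'}=\d_x\frac{\delta\overline g_{a,d}}{\delta t^{a'^\vee}}.
\]
This agrees with the normalization of \cite{KV25}. The operator $\d_x$ acts on the component $J^a_b$ as multiplication by $-b$.

Let $\delta_s$ be the derivative in the direction of an input $s$, and let $T$ be the space of all $\delta_sJ$ at a given point. An element of $T$ is determined by its polynomial part, which is arbitrary. Put $\omega(f,g)=\res_z\sum_{a,b}f^a_b(z)\,g^{a^\vee}_{-b}(-z)$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item[(i)] The space $T$ is its own orthogonal complement for $\omega$.
\item[(ii)] It is stable under multiplication of the components by $zb$. For $c=\Theta$ it is also stable under multiplication by $zm$, where $m$ is the angle of the component.
\item[(iii)] The DR flows satisfy $\d_{a,d}J=z\d_x\,\d J/\d t^a_{0,d}$.
\end{enumerate}
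\end{lemma}
\begin{proof}
We have $\omega(\delta_sJ,\delta_{s'}J)=\delta_{s'}\delta_sF-\delta_s\delta_{s'}F=0$. A vector without polynomial part that is orthogonal to $T$ is zero. This proves (i).

For (ii), the polynomial part of $zb\,\delta_sJ$ is that of $\delta_{s'}J$, where
\[
s'_b(\psi)=b\psi\,s_b(\psi)-b\sum_a\frac{\d(\delta_sF)}{\d t^a_{-b,0}}\,a^\vee.
\]
The equality of the negative parts is relation \eqref{eq:psi} for $\DR_g(b)$, combined with the gluing axiom. Here the point $1$ carries the index of $J$ and the point $2$ carries $s$. The proof for $zm$ is the same. If $s$ is supported at $b=0$, then $-s'$ is the DR vector field, which gives (iii).
\end{proof}

\subsection{The DR hierarchy associated to $\Omega$}

From now on components are indexed by $v=(b,m)$, where $m$ is the angle. Let $F_\hbar,J_\hbar,T_\hbar$ be the objects attached to $\Theta$, with $\hbar$ in place of $\e$. Let $F^{\rm res},J^{\rm res},T^{\rm res}$ be those attached to $\sR$, and denote its inputs by $u$. For $\Omega$, denote by $w,u,u'$ the parts of the input of types $e,f,f'$, and by $J^e,J^f,J^{f'}$ the components of $J$.

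We use a variable $h$, and \emph{in the component $v=(b,m)$ we always substitute $h=mz$}. Put
\[
\sigma_\mu=1\quad(\mu>0),\qquad \sigma_\mu=-h\quad(\mu<0).
\]
Multiplication of the components by $\sigma_m$ is adjoint, for $\omega$, to multiplication by $\sigma_{-m}$. Define an input $\tau=\tau(u)$ of $\Theta$, supported on $\Lambda_0$, by
\[
\tau_{(b,m)}=u_{(b,m)}(\psi),\qquad \tau_{(b,-m)}=m\psi\,u_{(b,-m)}(\psi)-m\frac{\d F^{\rm res}}{\d u_{(-b,m),0}}\qquad(m>0).
\]

\begin{proposition}\label{prop:J}
\begin{enumerate}
\item[(i)] The component $J_\hbar(\tau)_v$ equals $\sigma_{-m}J^{\rm res}_v(u)$ for $m\in\Lambda_0$, and vanishes for other $m$.
\item[(ii)] If $g\in T_\hbar$ at the point $\tau$, then $(\sigma_mg_v)_{m\in\Lambda_0}\in T^{\rm res}$.
\item[(iii)] We have $J^{f'}=J^{\rm res}(u)$ and $J^e=J_{k\hbar}(w+\tau)-J_\hbar(\tau)$. Moreover $J^f-\sigma_mJ^e\in T^{\rm res}$.
\end{enumerate}
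\end{proposition}
\begin{proof}
The class $\lambda_g\DR_g$ is multiplicative on trees. So by \eqref{eq:S}, the generating series of the classes $\sS^k$ is $F_{k\hbar}(w+\tau)$. In (i), the polynomial parts agree by the definition of $\tau$, and the negative parts agree by \eqref{eq:S1}. Hence $\sigma_{-m}T^{\rm res}\subset T_\hbar$, and (ii) follows by taking orthogonal complements.

The potential of $\Omega$ is
\[
F=F_{k\hbar}(w+\tau)-F_\hbar(\tau)-\delta_wF_\hbar(\tau)+\delta_{u'}F^{\rm res}(u).
\]
This gives $J^{f'}$ and $J^e$. The vector $g=J^e-\delta_wJ_\hbar(\tau)$ has no polynomial part. For a variation $s$ of $u$, the chain rule and (i) give
\[
\omega(J^f,\delta_sJ^{\rm res})=\delta_sF-\delta_s\delta_{u'}F^{\rm res}=\omega(g,\sigma_{-m}\delta_sJ^{\rm res})=\omega(\sigma_mJ^e,\delta_sJ^{\rm res}).
\]
The last equality uses (ii). Now apply Lemma \ref{lem:T}(i).
\end{proof}

\section{Computation of the twisted DR integrals}\label{sec:comp}
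\subsection{Pseudo-differential operators of fractional order}

Let $\cS$ be the $\hbar$-adic completion of the span of the symbols $e^{bx}p^a$, with $b\in\Z$ and \emph{exponent} $a\in\Q$. We equip it with the Moyal product
\[
e^{bx}f(p)\star e^{b'x}g(p)=e^{(b+b')x}f(p+\hbar b'/2)\,g(p-\hbar b/2).
\]
These are the Weyl symbols of pseudo-differential operators, with $p=\hbar\d_x$. Put $\{f,g\}=(f\star g-g\star f)/\hbar$. The brackets with $x$ and with $\log p$ are derivations of $\cS$, and $\{f,x\}=\d_pf$. Let $\Tr$ be the coefficient of $e^{0x}p^{-1}$. It kills all these brackets, and $\Tr(f\star g)=\Tr(fg)$.

Exponentials of symbols are taken with respect to $\star$. If $U\in\cS$ has formal coefficients, then $\exp(bx+m\log p+U)$ is $e^{bx}p^m$ times a series in $\hbar^2$ and $U$. Write
\[
\langle\phi\rangle_c=\int_{-1/2}^{1/2}\phi(p+sc)\,ds,\qquad q_c=\exp\langle\log p\rangle_c=p-\frac{c^2}{24p}+\cdots.
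\]
Differentiating $\exp(t(bx+\phi))$ in $t$, one checks that
\begin{equation}\label{eq:avg}
\exp\bigl(bx+\phi(p)\bigr)=e^{bx}\cdot e^{\langle\phi\rangle_{\hbar b}}.
\end{equation}

For a polynomial $U\in\cS[X,H]$ with formal coefficients, define
\[
I_v(U)=z\Tr\exp\Bigl(bx+m\log p+\frac{U(zb,zm)}z\Bigr),\qquad v=(b,m)\in\Z\times\Q.
\]
If $E$ denotes this exponential, the derivative of $I_v$ in a direction $W$ is
\begin{equation}\label{eq:dI}
\delta_WI_v=\Tr\bigl(E\cdot W(zb,zm)\bigr).
\end{equation}
Since $E$ commutes with its logarithm, for every $B\in\cS[X,H]$ we have
\begin{equation}\label{eq:gauge}
\delta_WI=0\qquad\text{for}\qquad W=\{B,\;Xx+H\log p+U\}.
\end{equation}
Let $t(U)$ be the input of $\Theta$ for which $J_\hbar(t(U))$ and $I(U)$ have the same polynomial part. If $U$ is independent of $X$ and $H$, then $t(U)$ is primary and linear in $U$. For $U=e^{bx}f(p)$, equation \eqref{eq:avg} gives
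\begin{equation}\label{eq:tU}
f(p)\,dp=\sum_mt_{(b,m)}\,q^{m-1}dq,\qquad q=q_{\hbar b}.
\end{equation}

\subsection{The trace formula}

\begin{theorem}\label{thm:trace}
For every $U$ we have $I(U)=J_\hbar(t(U))$.
\end{theorem}

Consider first the terms bilinear in $p^a$ and $e^{bx}f(p)$. By \eqref{eq:avg}, their contribution to $I_{(-b,m)}$ is $z^{-1}\res q^m\langle p^a\rangle_{\hbar b}f\,dp$. By \eqref{eq:tU}, the theorem for these terms says that
\begin{equation}\label{eq:three}
\langle p^a\rangle_{\hbar b}=\sum_{g\ge0}\hbar^{2g}q^{a-2g}\int_{\Mb_{g,3}}\lambda_g\,\DR_g(0,b,-b)\,\Theta_g(a+1,m,2g-a-m).
\end{equation}
The left side is $q^a(1+a^2\hbar^2b^2/24q^2+\cdots)$. In genus one, $\Theta_1(m_1,m_2,m_3)=\DR_1(m_1-1,m_2-1,m_3-1)$, and the integral is $a^2b^2/24$ \cite[Theorem 2.1]{BR21}. So \eqref{eq:three} holds modulo $\hbar^4$. This is the only initial value of positive genus used in the proof.

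\begin{proof}[Proof of Theorem \ref{thm:trace}]
The difference $\Delta(U)=I(U)-J_\hbar(t(U))$ has only negative powers of $z$. Let $\ell$ be a linear form in two variables. It acts on $W$ by multiplication by $\ell(X,H)$. By \eqref{eq:dI}, $\delta_{\ell W}I_v=z\ell(v)\,\delta_WI_v$. By Lemma \ref{lem:T}(ii), multiplication by $z\ell(v)$ preserves $T_\hbar$. Comparing polynomial parts gives
\begin{equation}\label{eq:rec}
\delta_{\ell W}\Delta=[z\ell\,\delta_W\Delta]_--[\delta_sJ_\hbar]_-,\qquad\text{where}\quad[\delta_sJ_\hbar]_+=[z\ell\,\delta_W\Delta]_+.
\end{equation}
Suppose that $\Delta$ is divisible by $\hbar^{2g}$. We show that the coefficient of $\hbar^{2g}$ vanishes. From now on $\Delta$ denotes this coefficient, and all other terms in \eqref{eq:gauge} and \eqref{eq:rec} are evaluated at $\hbar=0$.

For $U$ independent of $X$ and $H$, a dimension count gives
\[
\Delta=\sum_{n\ge2}\frac{z^{1-n}}{n!}\,d_n(U,\dots,U).
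\]
Take arguments $W_i=e^{b_ix}p^{a_i}$. Put $r_i=(b_i,a_i)$, $\iota=(0,1)$ and $v_i=r_i+\iota$. The only component of $d_n(W_1,\dots,W_n)$ that can be nonzero has index $v_0=(2g-1)\iota-\sum r_i$. It is a symmetric polynomial $d_n(r_1,\dots,r_n)$, homogeneous of degree $2g$ in the $b_i$.

Write $\langle(b,m),(b',m')\rangle=mb'-bm'$. For $B=pW_1$ we have
\begin{equation}\label{eq:B}
\{B,Xx+H\log p\}=\langle v_1,(X,H)\rangle\,W_1,\qquad\{B,W_j\}=\langle v_1,r_j\rangle\,W_1W_j.
\end{equation}

\emph{Step 1: an equation for $c=d_2$.} For $g=0$ we have $c=0$, as both three-point functions equal $1$. Let $g\ge1$. The variation \eqref{eq:gauge} kills $I$, hence also $t(U)$ and $\Delta$. Apply \eqref{eq:rec} and \eqref{eq:B}, and extract the terms bilinear in $W_2,W_3$. With $c_{ij}=c(r_i,r_j)$ we get
\[
\langle v_1,r_2+r_3-2g\iota\rangle\,d_3=\sum_{(j,l)=(2,3),(3,2)}\Bigl(\langle v_1,r_j-2g\iota\rangle\,c_{1j}+\langle v_1,r_j\rangle\,c(r_1+r_j,r_l)\Bigr).
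\]
For $\{i,j,l\}=\{1,2,3\}$ put $y_{ij}=d_3-c_{ij}-c(r_i+r_j,r_l)$. The equation and its permutations become
\[
\langle v_i,r_j\rangle\,y_{ij}+\langle v_i,r_l\rangle\,y_{il}+2g\,b_i\,(d_3-c_{ij}-c_{il})=0.\tag{$*_i$}
\]

\emph{Step 2: $c$ vanishes when one weight is zero.} Set $b_1=b_2=0$. Then $(*_1)$ and $(*_2)$ give $y_{13}=y_{23}=0$, and $(*_3)$ gives $d_3=c_{13}+c_{23}$. Hence $c(r_1+r_3,r_2)=c(r_3,r_2)$, so that
\[
c\bigl((0,a),(b,a')\bigr)=\chi(a)\,b^{2g}
\]
for a polynomial $\chi$.

Now set only $b_1=0$, and let $s=b_2+b_3$. Equation $(*_1)$ says that $b_2y_{12}+b_3y_{13}=0$. Equation $(*_2)$ reads
\begin{equation}\label{eq:star2}
-a_1b_2\,y_{12}+\langle v_2,r_3\rangle\,y_{23}+2g\,b_2\bigl(y_{23}+\chi(a_1)(s^{2g}-b_2^{2g})\bigr)=0.
\end{equation}
Add $(*_3)$ and use $\langle v_2,r_3\rangle+\langle v_3,r_2\rangle=s$. This gives
\[
y_{23}=-\chi(a_1)\,b_2b_3\,G,\qquad G=\frac{2g}{2g+1}\cdot\frac{s^{2g+1}-b_2^{2g+1}-b_3^{2g+1}}{s\,b_2b_3}.
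\]
By definition we also have
\begin{equation}\label{eq:ydiff}
y_{12}-y_{23}=c(r_2,r_3)-c(r_2+a_1\iota,r_3)+\chi(a_1)(s^{2g}-b_2^{2g}).
\end{equation}
Let a dot denote $\d/\d a_2$. Differentiating \eqref{eq:star2} gives
\[
a_1\bigl(\dot c(r_2+a_1\iota,r_3)-\dot c(r_2,r_3)\bigr)=\chi(a_1)\,b_3^2\,G.
\]
The right side does not depend on $a_2$, so $\dot c$ is affine in $a_2$. Thus $\chi(a)=\gamma a^2$ and $\ddot c=\gamma b_3^2G$ for a constant $\gamma$. At $b_2=0$ we have $c=\gamma a_2^2b_3^{2g}$ and $G=2g\,b_3^{2g-2}$. Therefore $2\gamma=2g\gamma$, and $\gamma=0$ for $g\ge2$. For $g=1$, we have $\gamma=0$ because \eqref{eq:three} holds modulo $\hbar^4$.

\emph{Step 3: $c=0$.} Now $\chi=0$. For $b_1=0$ this gives $y_{23}=0$, and then $y_{12}=0$ by \eqref{eq:star2}. By \eqref{eq:ydiff} and symmetry, $c$ depends only on the two weights. For arbitrary weights with $b_1\ne0$, choose $a_2,a_3$ so that $\langle v_1,r_2\rangle=0$ and $\langle v_1,r_3\rangle=-2gb_1$. Then $(*_1)$ reads $c(b_1+b_3,b_2)=c(b_1,b_2)$. Taking $b_3=-b_1$ gives $c=0$.

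\emph{Step 4: all other terms.} Suppose that $\Delta$ has no terms of degree less than $n$ in $U$, where $U$ may now depend on $X$ and $H$. Then the last term of \eqref{eq:rec} has degree at least $n$. So the $n$-linear part of $\Delta$ satisfies
\[
\Delta_n(\ell W_1,W_2,\dots,W_n)=[z\ell\,\Delta_n(W_1,\dots,W_n)]_-,
\]
and it is determined by its values on arguments independent of $X,H$. These vanish for $n\le2$. For $n\ge3$, equations \eqref{eq:gauge} and \eqref{eq:B} give $\langle v_1,v_0\rangle z^{2-n}d_n=0$. Since $\langle v_1,v_0\rangle$ is a nonzero polynomial, $d_n=0$.
\end{proof}

\section{KP and BKP Lax operators}\label{sec:kp}
\subsection{Lax equations}

We now take $U=\sum_jU_jh^j$ depending only on $H=h$, and put $Y=\log p+U/h$. Thus $I_v=z\Tr e^{bx+mY}$. We call $U$ \emph{reduced} if $U_j$ has no term in $p^{-1}$ for $j\ge1$. The map $U\mapsto t(U)$ is an isomorphism from reduced polynomials to inputs without descendants of angle $0$. Indeed, $I_{(b,0)}$ has no positive powers of $z$, and the linear part of the map is invertible at $\hbar=0$. Exponents in $\Lambda-1$ correspond to angles in $\Lambda$, and likewise for $\Lambda\cap\Z$.

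A subscript $\ge0$ or $<0$ will refer to powers of $h$. Put
\[
K_{\mu,d}(Y)=\mu^{-d-1}h^de^{\mu Y}.
\]

\begin{lemma}\label{lem:lax}
\begin{enumerate}
\item[(i)] For $B\in\cS[h]$, the variations $\d Y=\{B,Y\}$ and $\delta U=\d_pB$ satisfy $\d I=z\d_x\,\delta I$.
\item[(ii)] Let $U$ have degree at most one in $h$, and let $B=(h^jK_{\mu,d}(Y))_{\ge0}$ with $\mu\ne0$ and $j\ge0$. Then
\[
\delta I_v=\delta_{v,(0,-\mu)}\,h^j(-z)^d+O(z^{-1}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \eqref{eq:gauge}. For (ii) we claim that
\[
\Tr\bigl(e^{bx+mY}\,\d_pe^{\mu Y}\bigr)=\mu\,\delta_{b,0}\,\delta_{m+\mu,0}.
\]
We have $b\,\d_pe^{\mu Y}=\{e^{\mu Y},bx+mY\}$, so the trace vanishes for $b\ne0$. For $b=0$ it equals $\mu\Tr(e^{(m+\mu)Y}\d_pY)$. This is the trace of a $p$-derivative unless $m+\mu=0$, and then it is $\mu$.

The series $e^{bx+mY}$ has no positive powers of $z$. So for $m\ne0$, dropping the negative powers of $h$ from $h^jK_{\mu,d}$ changes $\delta I_v$ only by $O(z^{-1})$. For $m=0$ we have $[\delta I_v]_+=\Tr(e^{bx}\d_pB|_{h=0})=0$.
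\end{proof}

\subsection{The residueless abelian strata}

In the plain case, let $\fb\subset\cS$ be the space of differential operators, that is, of polynomials in $p$. In the spin case, let $\fb$ be spanned by
\[
p^{1/2}\star e^{bx}p^{2j}\star p^{1/2}=e^{bx}p^{2j}\sqrt{p^2-\hbar^2b^2/4},\qquad j\ge0.
\]
All spans are $\hbar$-adically completed. The symbols with exponents in $\Lambda\cap\Z$ form the direct sum $\fb\oplus\cS_-$, where $\cS_-$ consists of those with negative exponents. For a Laurent series $G$ in $h$ with such coefficients, let $\Pi G$ be the sum of its positive powers of $h$ and of the $\fb$-component of its constant term.

\begin{proposition}\label{prop:res}
The series $J_\hbar(\tau(u))$ are exactly the series $I(U)$ in which $U$ is reduced, has exponents in $(\Lambda\cap\Z)-1$, and satisfies $U_0\in\d_p\fb$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:trace}, the inputs $\tau(u)$ correspond to a formal submanifold $\mathcal Z$ of the space of reduced $U$ with these exponents. Its linear part shows that $\mathcal Z$ is a graph: the negative powers of $p$ in $U_0$ are functions of all other coefficients of $U$.

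Let $hW$ be reduced. By Proposition \ref{prop:J}(ii), $\sigma_m\delta_WI\in T^{\rm res}$. Since $\sigma_{-m}\sigma_m=-h$, Proposition \ref{prop:J}(i) shows that $hW$ is tangent to $\mathcal Z$. Hence $\mathcal Z=\{U:U_0\in\fd\}$, where $\fd$ is the set of points of $\mathcal Z$ that are independent of $h$.

At such a point $\tau$ is primary. So $u$ is primary and supported on positive angles. For dimension reasons, a nonzero primary integral of $\sR$ has exactly two positive angles. Thus $\tau$ is linear in $u$. By \eqref{eq:tU}, $\fd=\bigoplus_be^{bx}\fd_b$, where $\fd_b$ is spanned by the $p$-derivatives of
\begin{equation}\label{eq:Bbeta}
B_\beta=\frac{q^\beta}\beta+\sum_{m>0}Q_{m\beta}\,q^{-m},\qquad Q_{m\beta}=\e^{2g}\int_{\Mb_{g,2}}\lambda_g\,\DR_g(b,-b)\,\sR(m,\beta).
\end{equation}
Here $q=q_{\hbar b}$, the angles $\beta,m\in\Lambda_0$ are positive, and $2g=m+\beta$. For $b=0$ we get $B_\beta=p^\beta/\beta$, as required.

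Take $B=p^\beta$ in Lemma \ref{lem:lax}(i). The variation $\d_pB$ is tangent to $\mathcal Z$. By Lemma \ref{lem:T}(ii) for $\sR$, so is the variation $\{p^\beta,U\}$. Therefore $\fd$ is stable under $\{p^\beta,\cdot\}$. Let $b\ne0$.

In the plain case, $\beta=2$ shows that $\fd_b$ is stable under multiplication by $p$. Its elements are derivatives, so they have no term in $p^{-1}$. Hence they are polynomials, and $\fd=\d_p\fb$.

In the spin case, $\beta=3$ shows that $\fd_b$ is stable under multiplication by $p^2$. So it is spanned by the $p^{2j}\d_pB_1$. We have $\res B_1\,dB_\beta=Q_{\beta1}-Q_{1\beta}=0$ for all $\beta$, and hence $\res p^{2j}B_1\,dB_1=0$ for all $j\ge0$. The odd series $B_1\d_pB_1=p+\cdots$ is therefore equal to $p$, and $B_1=\sqrt{p^2+\text{const}}$. A holomorphic differential in genus one has odd parity, so $Q_{11}=-\e^2b^2/24=-\hbar^2b^2/12$. Then
\[
B_1=p-\frac{\hbar^2b^2}{24p}-\frac{\hbar^2b^2}{12p}+\cdots=\sqrt{p^2-\hbar^2b^2/4}.
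\]
It follows that $\fd=\d_p\fb$.
\end{proof}

\section{Identification of the hierarchy}\label{sec:main}
\subsection{Main result}

Consider three operators
\[
Y=\log p+y+\frac Vh,\qquad \cY=\log p+\tilde y+\frac Wh,\qquad Y'=y'+\frac{V'}h.
\]
Here $V,V'\in\d_p\fb$, and $W$ has exponents in $\Lambda-1$. The symbols $y,\tilde y,y'$ have exponents in $\Lambda_0-1$, and those of $y,\tilde y$ are negative. \emph{Products and brackets involving $\cY$ are taken with $k\hbar$ in place of $\hbar$.} Define
\begin{equation}\label{eq:J}
\begin{aligned}
\mathcal J^e_v&=z\bigl(\Tr e^{bx+m\cY}-\Tr e^{bx+mY}\bigr),&&m\in\Lambda,\\
\mathcal J^{f'}_v&=-\frac{\sigma_m}m\Tr e^{bx+mY},&&m\in\Lambda_0,\\
\mathcal J^f_v&=\sigma_m\bigl(\mathcal J^e_v-\Tr(Y'e^{bx+mY})\bigr),&&m\in\Lambda_0.
\end{aligned}
\end{equation}
Let $\cP$ be the space of triples for which $\mathcal J^e$ and $\mathcal J^f$ have no term linear in $z$. These conditions express $\tilde y$, and the nonnegative powers of $p$ in $y'$, as differential polynomials in the remaining coefficients, which are free.

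\begin{theorem}\label{thm:main}
In both the plain and the spin case, the DR hierarchy of $\Omega$ has the following description.
\begin{enumerate}
\item[(i)] The formulas
\[
w_{-v}=[z^0]\,\mathcal J^e_v,\qquad u_{-v}=[z^0]\,\mathcal J^{f'}_v,\qquad u'_{-v}=[z^0]\,\mathcal J^f_v
\]
define an invertible Miura transformation from $\cP$ to the DR fields. For $a\in\{e,f,f'\}$ and $d\ge0$, the Hamiltonian densities are
\[
g_{a_m,d}=\sum_be^{-bx}\,[z^{-d-1}]\,\mathcal J^a_{(b,m)}.
\]
\item[(ii)] Every flow has the Lax form
\begin{equation}\label{eq:lax}
\d Y=\{B,Y\},\qquad\d\cY=\{\cB,\cY\},\qquad\d Y'=\{B,Y'\}+\{B',Y\}.
\end{equation}
With $K=K_{\mu,d}$ and a parameter $\nu$ satisfying $\nu^2=0$, the generators are
\[
\begin{array}{c|c|c}
\text{flow}&\cB&B+\nu B'\\\hline
\d_{f_\mu,d}&(\sigma_\mu K(\cY))_{\ge0}+\cC&\Pi\bigl(\sigma_\mu K(Y+\nu Y')\bigr)+\nu D\\[2pt]
\d_{e_\mu,d}&K(\cY)_{\ge0}&\nu\,\Pi\bigl(hK(Y)\bigr)+\nu D\\[2pt]
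\d_{f'_\mu,d}&0&\nu\,\Pi\bigl(\sigma_\mu K(Y)\bigr)
\end{array}
\]
Here $\cC\in\cS_-$ and $D\in\fb$ are independent of $h$. They are the unique such symbols, with coefficients that are differential polynomials vanishing at the origin, for which \eqref{eq:lax} preserves $\cP$.
\end{enumerate}
In the second row, $\Pi(hK(Y))$ is omitted if $\mu\notin\Lambda_0$. For $\mu=0$, the equation for $\cY$ is read as $\d\cY=\{\cY,K(\cY)_{<0}\}$, which is regular at $\mu=0$.
\end{theorem}

The equation for $Y$ is closed, and it contains the two known theorems.

\begin{corollary}[\cite{BRZ24}, {\cite[Theorem 5.1]{KV25}}]\label{cor:KV}
The two-zero reduction of the DR hierarchy of $\sR$ is the KP hierarchy in the plain case and the BKP hierarchy in the spin case.
\end{corollary}
\begin{proof}
The fields $u$ evolve by the DR hierarchy of $\sR$. The reduction keeps the flows $\d_{f_\mu,0}$ with $\mu>0$ and sets $V=0$. For $L=e^Y$ we get $\d L=\mu^{-1}\{\Pi L^\mu,L\}$. In the plain case this is the KP hierarchy.

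In the spin case put $\widehat L=p^{-1/2}\star L\star p^{1/2}$. The symbol $L$ is odd in $p$, which means that $\widehat L^\dagger=-\d_x\widehat L\d_x^{-1}$. The conjugation takes $\fb$ to differential operators, so $\d\widehat L=\mu^{-1}\{(\widehat L^\mu)_+,\widehat L\}$. At $\hbar=1$, that is at $\e^2=2$, this is the BKP hierarchy, and the DR time is $\mu T_\mu$. The field of angle $-1$ is $-\res\widehat L$, and its flux is $-\mu^{-1}\res\widehat L^\mu$. This is the change of variables of \cite{KV25}.
\end{proof}

\subsection{Descendant integrals and proof of the main result}

\begin{theorem}\label{thm:desc}
Let $U,U'$ satisfy the conditions of Proposition \ref{prop:res}, and let $\cU$ be reduced with exponents in $\Lambda-1$. Put
\[
Y=\log p+U/h,\qquad\cY=\log p+\cU/h,\qquad Y'=U'/h.
\]
Then \eqref{eq:J} is the $J$-function of $\Omega$ at the input given by its polynomial part. Every input without descendants of $e_0$ is obtained exactly once.
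\end{theorem}
\begin{proof}
By Proposition \ref{prop:J}(iii), an input $(w,u,u')$ is equivalent to a triple consisting of $u$, the input $w+\tau(u)$ of $\Theta$, and the vector $J^f-\sigma_mJ^e\in T^{\rm res}$. By Proposition \ref{prop:res} and Theorem \ref{thm:trace}, the first two are parametrized by $U$ and $\cU$. Proposition \ref{prop:J} then gives the formulas for $J^{f'}$ and $J^e$. The elements of $T^{\rm res}$ are the derivatives $\delta_{U'}J^{f'}=-\sigma_m\Tr(Y'e^{bx+mY})$, which gives $J^f$.
\end{proof}

Descendants of $e_0$ of weight $b\ne0$ are obtained by letting $\cU$ depend on $X$, and weight $0$ follows by polynomiality. By Proposition \ref{prop:geom}, the formulas \eqref{eq:J} therefore determine all integrals
\[
\int_{\Mb_{g,n}}\lambda_g\,\DR_g(b)\,\psi_1^{d_1}\cdots\psi_n^{d_n}\,\sN^k(m;P).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\cP$, the only positive power of $z$ in \eqref{eq:J} is the term $z$ in $\mathcal J^{f'}_{(0,-1)}$. So the input of Theorem \ref{thm:desc} is primary. At $\hbar=0$ and to first order, $u$ consists of the coefficients of $V-y$, and $w$ of those of $W-V$. Likewise $u'$ consists of the coefficients of $V'$, and of those of $W-V-y'$ with integer exponent at most $-2$. The map from $\cP$ to the fields is thus invertible, and (i) follows.

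For (ii), put $\mathbf I=(I(U+\nu U'),I(\cU))$, where the second entry is computed with $k\hbar$. It is obtained from $J$ by a linear substitution that commutes with $z\d_x$. By Lemma \ref{lem:T}(iii), the DR flow satisfies
\[
\d_{a,d}\mathbf I=z\d_x\,\d\mathbf I/\d t^a_{0,d}.
\]
By Lemma \ref{lem:lax}(i), the equations \eqref{eq:lax} satisfy $\d\mathbf I=z\d_x\delta\mathbf I$, where
\[
\delta(U+\nu U')=\d_p(B+\nu B'),\qquad\delta\cU=\d_p\cB.
\]
The constant terms of $B$ and $B'$ lie in $\fb$, so $\delta$ is tangent to the space of triples of Theorem \ref{thm:desc}. A reduced variation of $(U,U',\cU)$ is determined by its effect on $\mathbf I$. It therefore suffices to choose $\cC$ and $D$ so that $\delta=\d/\d t^a_{0,d}$, and so that the variation \eqref{eq:lax} is reduced.

The first condition concerns only the polynomial part of $\delta J$. Write $\kappa_v=\delta_{v,(0,-\mu)}(-z)^d$, $Y_0=\log p+y$ and $\cY_0=\log p+\tilde y$. Let $I'$ be the coefficient of $\nu$ in $I(U+\nu U')$. Then
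\begin{equation}\label{eq:lin}
\sigma_{-m}J^{f'}=I(U),\qquad J^e=I(\cU)-I(U),\qquad\sigma_{-m}J^f=I'-hJ^e.
\end{equation}

Let $a=f_\mu$, and let $C\in\cS_-$ be defined by $B=(\sigma_\mu K(Y))_{\ge0}-C$. Lemma \ref{lem:lax}(ii) gives
\begin{align*}
[\delta I_v(U)]_+&=\sigma_\mu\kappa_v-\Tr(e^{bx+mY_0}\d_pC),\\
[\delta I_v(\cU)]_+&=\sigma_\mu\kappa_v+\Tr(e^{bx+m\cY_0}\d_p\cC).
\end{align*}
Both traces vanish unless $m$ is a positive element of $\Lambda_0$. Hence $[\delta J^{f'}]_+=\kappa$. Moreover $[\delta J^e]_+=0$ exactly when
\[
\Tr(e^{bx+m\cY_0}\d_p\cC)=-\Tr(e^{bx+mY_0}\d_pC)\qquad\text{for all $b$ and all }m>0.
\]
This is a triangular system, and it determines $\cC$.

With this choice, $h\,\delta J^e$ has no positive powers of $z$. Neither has $\delta I'$, by Lemma \ref{lem:lax}(ii) for $Y+\nu Y'$. By \eqref{eq:lin}, $[\delta J^f_v]_+$ is zero for $m>0$. For $m<0$ it is $\Tr(e^{bx+mY_0}\d_pD)$ plus a term independent of $z$ and $D$. These traces are coordinates on $\d_p\fb$, so there is a unique $\d_pD$ for which $[\delta J^f]_+=0$. Thus $\delta=\d/\d t^{f_\mu}_{0,d}$.

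Let $a=e_\mu$ with $\mu\ne0$. Then $\delta J^{f'}=0$ and $[\delta J^e]_+=\kappa$. If $\mu\in\Lambda_0$, the term $\Pi(hK(Y))$ cancels $h\kappa$ in the last formula of \eqref{eq:lin}. The remaining constant terms are removed by $\d_pD$ as before.

For $\mu=0$ we define $\delta$ on $I(\cU)$ to be the element of $T_{k\hbar}$ with polynomial part $\kappa$. For the equation $\d\cY=\{\cY,K(\cY)_{<0}\}$, the identity $\d I(\cU)=z\d_x\delta I(\cU)$ holds for all rational $\mu\ne0$. It is coefficientwise polynomial in $\mu$, so it also holds at $\mu=0$. The rest of the argument is unchanged.

For $a=f'_\mu$, only $I'$ varies, and the computation made above for $I(U)$ gives $[\delta J^f]_+=\kappa$.

We turn to the second condition. Each $K$ commutes with its argument, so the right sides of \eqref{eq:lax} have no positive powers of $h$. The variations of $y$ and $\tilde y$ are brackets of $Y_0$ and $\cY_0$ with elements of $\cS_-$. They have exponents at most $-2$. For $a=f'_\mu$ the same holds for $y'$. In the other cases, the coefficient of $p^{-1}$ in $\d y'$ is a total $x$-derivative, since brackets have trace zero. In the spin case it vanishes by parity. In the plain case we cancel it with the coefficient $D_0$ of $p^0$ in $D$, which is still free, using $\{D_0,Y_0\}=-(\d_xD_0)\,p^{-1}+\cdots$. So \eqref{eq:lax} is the DR flow, and in particular it preserves $\cP$.

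Finally, suppose that \eqref{eq:lax} preserves $\cP$ for some choice of $\cC$ and $D$. By Lemma \ref{lem:lax}(i), this implies the $x$-derivatives of the equations that determined $\cC$, $\d_pD$ and $D_0$ above. As these vanish at the origin, they are unique.
\end{proof}

\subsection{Strata with three marked points}

The simplest case of the formulas already involves both dispersion parameters. By Proposition \ref{prop:res}, the series $B_\beta$ of \eqref{eq:Bbeta} satisfies $e^{bx}B_\beta=\beta^{-1}\Pi(e^{bx}q_{\hbar b}^\beta)$. We view it as a series in $q=q_{\hbar b}$. Let $A_a(q)$ be $\langle p^a\rangle_{k\hbar b}$, written as a series in $q=q_{k\hbar b}$.

\begin{corollary}
Let $\beta,m_2,m_3\in\Lambda$ have sum $2g+1$, with $\beta\in\Z_{>0}$ and $m_2\notin\Z_{>0}$. Then
\[
\e^{2g}\int_{\Mb_{g,3}}\lambda_g\,\DR_g(b,-b,0)\,\sN^k(\beta,m_2,m_3;\emptyset)=[q^{-1}]\;q^{m_2}A_{m_3-1}(q)\,\frac{dB_\beta}{dq}.
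\]
\end{corollary}
\begin{proof}
By Proposition \ref{prop:geom}, the class is $\sS^k$. A tail contributes only if it has exactly one leg and this leg has nonzero weight. So the effect of the tails is to replace $f_\beta$ by $\sum_m\tau_me_m$, where $\sum_m\tau_mq^{m-1}=dB_\beta/dq$. Now apply \eqref{eq:three} with $k\hbar$ in place of $\hbar$.
\end{proof}

In the spin case with $k=1$, the angles $(1,-1,5)$ and $(3,-1,3)$ give $\frac{37}{1152}b^4$ and $\frac7{5760}b^4$. These are the two genus $2$ integrals of \cite[Lemma 3.5]{KV25}.

In the plain case with $g=2$, $\beta=1$ and $a=m_3-1$, the integral is
\[
\Bigl(k^4\Bigl(\frac{a^4}{1920}-\frac{a^3}{720}+\frac{a^2}{720}\Bigr)-\frac{k^2a^2}{576}-\frac1{640}\Bigr)b^4.
\]
It vanishes for $k=2$ and $a\in\{\frac12,\frac32\}$. This agrees with the theorem of Masur and Smillie \cite{MS93} that no quadratic differential has orders $(3,1)$.

\end{document}
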